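# A Polylogarithmic Approximation for Weighted $d$-Path Vertex Cover

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Weighted $d$-Path Vertex Cover we look for a cheapest set of vertices that meets every path on $d$ vertices. For unit weights, an algorithm of Lee achieves the ratio $O(\log d)$. For general weights, no ratio sublinear in $d$ and independent of the size of the graph was known. We give a deterministic $O(\log^5 d)$-approximation that runs in time $f(d)\cdot n^{O(1)}$. The same ratio holds for deleting edges, where it is new even for unit weights.

## 1 Introduction

Destroying all long paths is one of the basic vertex deletion problems. In $d$-Path Vertex Cover ($d$-PVC), introduced by Brešar et al. [7], the task is to delete few vertices so that no path on $d$ vertices remains as a subgraph. The case $d=2$ is Vertex Cover. In the weighted version [8], every vertex has a cost and we minimize the total cost.

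The problem is a special case of $d$-Hitting Set, and much of the work on it asks how much easier it is than that general problem. For kernelization, Červený, Choudhary, and Suchý [12] gave kernels with $O(k^4d^{2d+9})$ edges, where $k$ is the solution size. Thus the exponent of $k$ need not grow with $d$.

For approximation, the hitting set formulation gives the ratio $d$, with or without weights. Ratios 2 and 3 are known for $d=3$ [20] and $d=4$ [9]. Guruswami and Lee [16] showed that a ratio linear in $d$ is unavoidable if the path is replaced by a 2-connected graph on $d$ vertices, and asked whether paths allow the ratio $o(d)$. Lee [19] answered this for unit weights with an $O(\log d)$-approximation. Gupta et al. [15] extended his result to the deletion of vertices to bounded treewidth.

Both algorithms need unit weights. Their analyses add a few vertices to an optimal solution in order to break the remaining graph into small pieces. With weights, these vertices may cost far more than the whole optimum, and Gupta et al. name this as a limitation of their method. Algorithms that allow weights have ratios polylogarithmic in the number $n$ of vertices [2, 5]. Włodarczyk [21] gave a constant-factor approximation for weighted deletion to treewidth $\eta$, with a constant depending on $\eta$. To our knowledge, the best ratio for Weighted $d$-PVC that depends only on $d$ has remained linear in $d$.

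The situation is similar for deleting edges, even with unit weights, because then no vertex can be deleted at all. The $(3+\varepsilon)$-approximation of [15] runs in polynomial time only when the maximum degree is bounded.

**Our contribution.** We give a deterministic $O(\log^5 d)$-approximation for Weighted $d$-PVC with running time $f(d)\cdot n^{O(1)}$ (Theorem 15). It extends to edge deletion in graphs of arbitrary degree (Corollary 16).

As in [15, 19], we round a linear program by low-diameter decompositions and solve the remaining instance exactly. The new part is a ranking of the edges with only $O(\log d)$ ranks, such that one decomposition per rank suffices. We borrow ball growing with exponential radii [1, 6], weak reachability [17], its connection to sunflowers [18], and the round-or-cut method [11]. A related structural fact, which we do not use, is that a graph without a $d$-vertex path has a partition into bounded parts whose quotient has treewidth $O(\log d)$ [10].

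## 2 Preliminaries

Graphs are simple and undirected, and logarithms are binary. A *$d$-path* is a path on $d$ vertices, not necessarily induced. The *interior* of a path consists of its vertices other than the ends. Bounds of the form $n^{O(1)}$ include the encoding length of the weights.

> **Weighted $d$-Path Vertex Cover**
>
> **Input:** A graph $G$ and weights $w\colon V(G)\to\mathbb Z_{\ge0}$.
>
> **Output:** A set $X\subseteq V(G)$ of minimum weight such that $G-X$ has no $d$-path.

A set $X$ such that $G-X$ has no $d$-path is a *solution*, and $\mathrm{OPT}$ is the least weight of a solution.

**Proposition 1.** The following are known.

1. A $d$-path of minimum vertex weight can be found deterministically in time $2^{O(d)}n^{O(1)}$ [3].
2. Among more than $W!\,M^W$ distinct sets of size at most $W$, one can find in polynomial time $M$ sets whose pairwise intersections all equal one set $S$ [13]. Their parts outside $S$ are called *petals*.
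3. A minimum-weight set of vertices or edges satisfying a fixed monadic second-order formula can be found in time $f(\tau)\cdot n^{O(1)}$ on graphs of treewidth at most $\tau$ [4].

A graph with a depth-first search forest of depth at most $\tau$ has treedepth at most $\tau$, and hence treewidth less than $\tau$.

In Sections 3–6 we assume $d\ge16$ and use the constants
$$J=2\lceil\log d\rceil+1,\qquad R=\frac1{500J^2},\qquad r=\frac{R}{20000J},\qquad W=10d^4,$$
$$\rho_j=20jR,\qquad \sigma_j=30^jd,\qquad K=W+\sigma_{J+1}+1.$$
Then $1/r=O(\log^3d)$, $K=d^{O(1)}$, and
$$2\rho_{J+1}+25R\le \frac1{8J}.\tag{1}$$

## 3 The Relaxation and Clusters of Small Diameter

We use variables $x_v,y_{v,a}\in[0,1]$ for $v,a\in V(G)$, with the following constraints.

- **(L1)** $\sum_{v\in P}x_v\ge1$ for every $d$-path $P$.
- **(L2)** $\sum_a y_{v,a}\le d$ for every vertex $v$.
- **(L3)** $\sum_{a\in P}\bigl(x_a+\min(y_{u,a},y_{v,a})\bigr)\ge1$ for every path $P$ with ends $u,v$, where $u=v$ is allowed.

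Every solution $X$ gives a feasible point. Let $x$ be its indicator vector, and let $y_{v,a}=1$ exactly when $a$ is an ancestor of $v$, or $v$ itself, in a depth-first search forest of $G-X$. This forest has depth less than $d$, and every path of $G-X$ contains a common ancestor of its ends.

Each constraint (L3) is a family of linear inequalities, and a violated one can be found by shortest path computations. For (L1) we use Proposition 1(1). We also allow *local inequalities*. These are the inequalities describing the convex hull of the solutions of $G[U]$, for sets $U$ with $|U|\le\sigma_{J+1}+2$. They are valid for all solutions of $G$, and they will be generated only when needed.

Fix a point $(x,y)$ satisfying (L1)–(L3), and write $w\cdot x=\sum_v w_vx_v$. The *length* of a path is the sum of $x_v$ over its vertices, **ends included**. By (L1), a path of length at most $1/2$ has fewer than $d$ vertices.

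Given a linear order $\prec$ of the vertices, let $\mathrm{WR}(v)$ consist of all vertices $a$ such that some $v$–$a$ path of length at most $1/2$ has $a$ as its earliest vertex.

**Lemma 2.** An order with $|\mathrm{WR}(v)|\le W$ for all $v$ can be found in polynomial time.

*Proof.* Let $A(v)=\{a: y_{v,a}\ge1/(2d)\}$. By (L2), $|A(v)|\le2d^2$. The auxiliary graph joining each $v$ to $A(v)\setminus\{v\}$ is therefore $4d^2$-degenerate. Order the vertices so that each has at most $4d^2$ earlier neighbors in it.

Let a path $P$ witness $b\in \mathrm{WR}(v)$. It has length at most $1/2$ and fewer than $d$ vertices, so by (L3) it contains a vertex $a\in A(v)\cap A(b)$. Since $b\preceq a$, either $b=a$ or $b$ is an earlier neighbor of $a$. Hence $|\mathrm{WR}(v)|\le2d^2(4d^2+1)\le W$. ∎

We fix this order and delete all vertices with $x_v>r$, at a cost of at most $(w\cdot x)/r$. Until the end of Section 6, $G$ denotes the remaining graph. Put $\beta=\lceil\ln(W+1)\rceil/r=O(\log^4d)$.

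**Lemma 3.** For every subgraph $H$ of $G$, one can find in polynomial time a set $X$ with $w(X)\le2\beta\,(w\cdot x)$ such that any two vertices of a component of $H-X$ are joined in that component by a path of length at most $2r$.

*Proof.* Repeat the following step while vertices remain. Let $a$ be the earliest remaining vertex, let $\delta(v)$ be the least length of an $a$–$v$ path in the remaining graph, and choose $\theta\in[0,r]$. The vertices with $\delta(v)\le\theta$ form a component. The vertices with $\delta(v)-x_v\le\theta<\delta(v)$ are put into $X$. Both groups are removed, and $a$ belongs to one of them. This gives the diameter bound.

To choose $\theta$, let $n_v$ be the number of remaining vertices in $\mathrm{WR}(v)$ and consider
$$\Phi=w(X)+\beta\sum_{v\text{ remaining}}w_vx_v\Bigl(1+\frac{n_v}{W}\Bigr).$$
Initially $\Phi\le2\beta\,(w\cdot x)$.

Suppose that $\theta$ is drawn with density $\beta e^{-\beta\theta}/(1-e^{-\beta r})$. A vertex $v$ can be removed only if $\alpha:=\delta(v)-x_v\le r$, and then $a\in \mathrm{WR}(v)$. For such a vertex,
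$$\Pr[v\text{ enters }X]\le\frac{\beta x_ve^{-\beta\alpha}}{1-e^{-\beta r}}=\beta x_v\Bigl(\Pr[\theta\ge\alpha]+\frac1{e^{\beta r}-1}\Bigr)\le\beta x_v\Bigl(\Pr[v\text{ is removed}]+\frac1W\Bigr).$$
The term of $v$ in $\Phi$ always drops by at least $\beta w_vx_v/W$, and by a further $\beta w_vx_v$ if $v$ is removed. So $\Phi$ does not increase in expectation. There are $O(n)$ essentially different values of $\theta$, and we take the best one. ∎

## 4 Ranks and Certificates

*Intuition.* A component of small diameter can still have large treewidth. For example, take a large grid and add one vertex adjacent to all of it. The edges at this vertex make all distances short and hide the grid from Lemma 3. We could remove the vertex and decompose again, but this may have to be repeated about $d$ times.

Instead we give each edge a rank in $\{0,\dots,J\}$ and apply Lemma 3 once for each $j$, to the edges of rank at most $j$. An edge gets a high rank only if a long detour can be taken in its place. If a very long path survives, we find an edge that offers a detour through two earlier detours in series, and we raise its rank. The number of edges on a detour then grows by a constant factor with each rank, so only $O(\log d)$ ranks can occur.

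*Formal definitions.* Detours must survive a random solution, so we measure them as follows. Let $a\ne b$, let $D\subseteq V(G)$, and put $U=D\cup\{a,b\}$. A random set $X\subseteq U$ is *admissible* if it is always a solution of $G[U]$ and $\Pr[v\in X]\le x_v$ for all $v\in U$. Let $\ell(X)$ be the largest number of edges of an $a$–$b$ path in $G[U]-X$, or $1$ if there is no such path. Define
$$\operatorname{val}(a,b;D)=\min_{X\text{ admissible}}\mathbb E[\log\ell(X)],$$
with the value $\infty$ if no admissible $X$ exists. The value is nonnegative and does not decrease when $D$ grows. If it is finite, it is less than $\log d$.

**Lemma 4.** Let $Q$ be an $a$–$b$ path of length at most $1/(8J)$. Let $Q_1,\dots,Q_h$, where $1\le h\le9$, be edge-disjoint subpaths of $Q$, and let $Q_i$ have ends $a_i\neq b_i$. Let $D_1,\dots,D_h$ be disjoint sets such that $D_i$ contains the interior of $Q_i$ and no vertex of $Q$ outside $Q_i$. Then
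$$\operatorname{val}\Bigl(a,b;V(Q)\cup\bigcup_iD_i\Bigr)\ \ge\ \log h+\frac1h\sum_i\operatorname{val}(a_i,b_i;D_i)-\frac18 .$$

*Proof.* Let $X$ be admissible for the whole set. Its restriction to $D_i\cup\{a_i,b_i\}$ is admissible too. Let $\ell_i$ be the corresponding number of edges.

If $X$ misses $Q$, we can replace every $Q_i$ by a longest surviving path. So $\ell(X)\ge\sum_i\ell_i$, and the inequality of arithmetic and geometric means gives
$$\log\ell(X)\ge\log h+\frac1h\sum_i\log\ell_i.$$
Otherwise this inequality fails by at most $2\log d\le J$. That case has probability at most $1/(8J)$. ∎

Every path to which we apply Lemma 4 will have length at most $2\rho_{J+1}+25R$, which suffices by (1).

A *$j$-bridge* between $a$ and $b$ is a set $D\subseteq V(G)\setminus\{a,b\}$ with $|D|\le\sigma_j$, together with an $a$–$b$ path called its *spine*, such that:

- the spine has length at most $2R$, and its interior is nonempty and lies in $D$;
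- every vertex of $D$ is joined to the interior of the spine by a path in $G[D]$ of length at most $\rho_j$.

The *value* of the bridge is $\operatorname{val}(a,b;D)$. The pair $\{a,b\}$ is *$(j,\nu)$-thick* if it has $K$ disjoint $j$-bridges of value at least $\nu$.

Let $cu$ be an edge with $c\prec u$. A *$j$-fan* for $cu$ is a set $D\ni u$ of at most $\sigma_j$ vertices, all later than $c$, such that every $z\in D$ satisfies the following:

- $z$ is joined to $u$ by a path in $G[D]$ of length at most $\rho_j$;
- $\operatorname{val}(z,c;D)\ge j/2$.

**Definition 5.** For $j\ge1$, a *$j$-certificate* for an edge $cu$ with $c\prec u$ is one of the following.

- **Type A.** A $j$-fan for $cu$, and a set of vertices $s$ for which $\{c,s\}$ is $(j,\,j/2-1/8)$-thick. This set must meet every path of length at most $R$ that starts in $u$, avoids $c$, and ends in a vertex earlier than $c$.
- **Type B.** A set $B$ of ten vertices, with earliest vertex $c$, in which all pairs are $(j,\,j/2-1)$-thick, and a path $P$ of length at most $R$ from $u$ to $B\setminus\{c\}$ whose vertices are all later than $c$.

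A certificate includes the bridges that witness thickness. A *certified ranking* gives each edge a rank in $\{0,\dots,J\}$ and stores a $j$-certificate for it for every $j$ from $1$ up to its rank. The ranking that is zero everywhere is certified.

**Observation 6.** From a $(J+1)$-certificate one can find a local inequality violated by $x$, in time $2^{d^{O(1)}}n^{O(1)}$.

*Proof.* The certificate contains a fan or a bridge of value at least $(J+1)/2-1\ge\log d$. This value must be infinite. So $x$, restricted to the corresponding set $U$, is not in the convex hull of the solutions of $G[U]$. Since $|U|=d^{O(1)}$, we can compute a description of this hull by brute force. ∎

*The decomposition defined by a ranking.* Let $G_j$ be the spanning subgraph formed by the edges of rank at most $j$. For $j=0,\dots,J$, in this order, obtain $X_j$ by applying Lemma 3 to $G_j-(X_0\cup\dots\cup X_{j-1})$.

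The components of $G_j-(X_0\cup\dots\cup X_j)$ are the *clusters of level $j$*. Single vertices are the clusters of level $-1$. Later deletions may split a cluster, but we always consider it as it was when it was formed. Finally, let $G'=G-(X_0\cup\dots\cup X_J)$. Its components are the clusters of level $J$.

## 5 Finding Combs

We now show that a very long path in $G'$ yields many disjoint copies of a simple configuration.

Let $S$ be a vertex set. A *comb* consists of a path in $G-S$ of length at most $R/2$, called the *rim*, and paths of length at most $4r$, called *spokes*. A spoke starts in a vertex of the rim, its *foot*, and ends in a vertex of $S$, its *apex*. It has no other vertex on the rim or in $S$. Different spokes are disjoint outside $S$.

The comb is a *$t$-comb* if it has two further properties:

- the last edge of each spoke has rank at most $t$;
- strictly between any two consecutive feet, the rim has an edge of rank at least $t$.

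We select one such edge between each two consecutive feet and call it an *item*. Discarding spokes from a $t$-comb leaves a $t$-comb.

Put $M=K4^W+5W^2$ and $F=W!\,M^W+1=2^{d^{O(1)}}$.

**Lemma 7.** Given a path on $F$ vertices in $G'$, one can find a set $S$ with $|S|\le W$ and $K4^W$ vertices $p\notin S$ with the following properties. Here $\Omega_p$ is the set of vertices joined to $p$ in $G-S$ by a path of length at most $1/4$.

- **(a)** The sets $\Omega_p$ are pairwise disjoint.
- **(b)** If $v\in\Omega_p$ is joined to $s\in S$ by a path of length at most $1/4$ with no other vertex in $S$, then $s\prec v$.
- **(c)** For each $p$ there is, for some $t$, a $t$-comb with $136$ spokes whose rim starts in $p$.

*Proof.* Let $P$ be the given path. The sets $\mathrm{WR}(p)$ for $p\in P$ are distinct, because $p$ is the latest vertex of $\mathrm{WR}(p)$. Proposition 1(2) selects $M$ vertices whose sets have all pairwise intersections equal to some $S$. Write $p'$ for the selected vertex that follows $p$ on $P$.

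We discard $p$ in any of three cases: $p'$ does not exist, the part of $P$ from $p$ to $p'$ meets $S$, or the petal of $p$ meets $\mathrm{WR}(s)$ for some $s\in S$. At most $1+2W+W^2\le5W^2$ vertices are discarded.

If two selected vertices were joined by a walk of length at most $1/2$ in $G-S$, the earliest vertex of this walk would lie in both petals. This proves (a), and it also shows that $p'\notin\Omega_p$.

For (b), consider the walk from $p$ through $v$ to $s$. Its earliest vertex lies in $\mathrm{WR}(p)\cap \mathrm{WR}(s)$. It is not in the petal of $p$, so it is $s$.

It remains to prove (c). Fix $p$. The level-$J$ cluster containing $P$ joins $p$ to $p'$ by a path of length at most $2r$, so it meets $S$.

Build a family of clusters as follows. Start with this level-$J$ cluster. Whenever the family contains a cluster $C$ of level $j\ge0$ that meets $S$, add all clusters of level $j-1$ that meet $C$, and call $C$ a *parent* of each of them. The members disjoint from $S$ are the *leaves*, and $U$ denotes their union. Descending through the levels shows that $U$ contains every vertex outside $S$ of every member of the family.

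For $v\in U$, let $t(v)-1$ be the least level of a leaf containing $v$. Then $0\le t(v)\le J$, and
$$v\notin X_0\cup\dots\cup X_{t(v)-1}.\tag{2}$$
Walking from $v$ inside this leaf and then inside a parent gives a path from $v$ to $S$ of length at most $4r$. All its edges have rank at most $t(v)$, and all its vertices except the last lie in $U$. Call it the *exit* of $v$.

The part of $P$ from $p$ to $p'$ lies in $U$. Take a shortest $p$–$p'$ path in $G[U]$. Its length exceeds $1/4$. Let the rim be its longest initial segment of length at most $R/2$. The *position* of a rim vertex is the length of the segment from $p$ up to and including that vertex. Every path in $G[U]$ between two rim vertices has length at least the difference of their positions.

For $0\le k<271(J+1)$, let *window $k$* consist of the rim vertices with position in $(20kr,\,20kr+10r]$. All windows fit into the rim, since $5420(J+1)r<R/2-r$. As $x_v\le r$ for all $v$, the positions in each window span at least $8r$.

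In window $k$, choose a vertex $v$ that minimizes $t(v)$, and put $t_k=t(v)$. We claim that the window contains an edge of rank at least $t_k$. This is clear if $t_k=0$. Otherwise, suppose that it contains none. By (2) and the choice of $v$, the whole window then lies in the cluster of level $t_k-1$ that contains $v$. This cluster is a leaf, so it joins the ends of the window by a path in $G[U]$ of length at most $2r$. This contradicts the span of the window.

Let the spoke of window $k$ be the part of the exit of $v$ that starts in its last rim vertex. The position of its foot differs from that of $v$ by at most $4r$. The windows are $10r$ apart. Hence this foot lies strictly between the neighboring windows, and the spokes of different windows are disjoint outside $S$.

Some $271$ windows share the same value $t_k=t$. Take the spokes from the first, third, and all other odd-numbered ones among them, and take the items from the even-numbered ones. This gives a $t$-comb with $136$ spokes. ∎

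## 6 Raising a Rank

Fix one of the $t$-combs from Lemma 7, after discarding all but at most $16$ of its spokes. It then has at most $17d$ vertices. Let $\Omega$ be its set $\Omega_p$, and fix $j$ with $0\le j\le t$.

If $j\ge1$, every item has a $j$-certificate. An item is always written $cu$ with $c\prec u$, and its *type* is the type of this certificate. An *ear* consists of two spokes and the part of the rim between their feet. It has length at most $R$ and contains an item. It is a path if the two apices differ, and a cycle otherwise. By Lemma 7(b), every apex is earlier than every rim vertex.

When we use a thick pair, we take a *fresh* bridge. This is a bridge disjoint from $S$, from the comb, and from everything chosen earlier in the same construction. Each construction uses at most $\sigma_{J+1}$ vertices, so a fresh bridge exists by the choice of $K$.

**Observation 8.** The fan of an item of type A is disjoint from $S$. So are the set $B$ and the path $P$ of an item of type B.

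*Proof.* Let $cu$ be the item. Every vertex of these sets other than $c$ is later than $c$. It is joined to $c$ by a path of length at most $1/4$ whose interior vertices are later than $c$ or lie outside $S$. For a vertex of $B$, use the spine of a bridge disjoint from $S$. If such a path met $S$, its first vertex in $S$ would be later than $c$, contrary to Lemma 7(b). ∎

**Lemma 9.** Let an ear $Q$ contain an item $cu$ of type B, with set $B$ and path $P$. Then there are nine fresh $j$-bridges of value at least $j/2-1$ whose spines form a path through all vertices of $B$. Moreover, there is a path or cycle $Z$ of length at most $21R$ that has the same apices as $Q$, contains these spines, and otherwise uses only vertices of $Q$ and $P$.

*Proof.* We may assume that $P$ meets $B$ only in its last vertex. Let $P^+$ be $P$ with $c$ added in front. It joins two distinct vertices of $B$, and its interior avoids $B$.

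Follow $Q$ from each of its two ends in $S$ up to the first vertex of $B\cup V(P^+)$. This set contains both $c$ and $u$, so the two walks stop in distinct vertices. They are disjoint, except for a possible common apex.

Extend the walks along $P^+$ to distinct vertices $b_1,b_{10}$ of $B$. If both stopped on $P^+$, extend them away from each other. Otherwise, at most one needs an extension, and it can go to either end of $P^+$.

List $B$ as $b_1,\dots,b_{10}$ and choose a fresh bridge for each consecutive pair. The two extended walks and the nine spines form $Z$. ∎

**Lemma 10.** If two spokes have distinct apices $b$ and $b'$, then $\Omega$ contains a $(j+1)$-bridge between $b$ and $b'$ of value at least $(j+1)/2-1$.

*Proof.* The spine will be the ear $Q$ of these spokes. If $j=0$, the interior of $Q$ is a suitable bridge. Otherwise, let $cu$ be an item on $Q$.

Suppose that it has type A. The part of $Q$ that starts in $u$ and leads away from $c$ ends in an apex. It therefore contains a vertex $s$ such that $\{c,s\}$ is $(j,\,j/2-1/8)$-thick. Let $D$ consist of the interior of $Q$ and a fresh bridge between $c$ and $s$. Replace the part of $Q$ between $c$ and $s$ by the spine of this bridge, and apply Lemma 4 with $h=1$. This gives $\operatorname{val}(b,b';D)\ge j/2-1/4$.

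Suppose that it has type B. Let $D$ consist of the interior of $Q$, the sets $B$ and $V(P)$, and the nine bridges from Lemma 9. Lemma 4 applied to $Z$ gives $\operatorname{val}(b,b';D)\ge\log9+j/2-9/8$.

In both cases the value is large enough and $|D|\le9\sigma_j+3d\le\sigma_{j+1}$. Every vertex of $D$ is joined in $G[D]$ to the interior of $Q$ by a path of length at most $\rho_j+18R$. Since $D$ avoids $S$, it follows that $D\subseteq\Omega$. ∎

The next lemma is the step in which the number of edges on a detour doubles.

**Lemma 11.** Suppose that the comb has $16$ spokes, all with the same apex $b$. Let $u_0$ be the neighbor of $b$ on one of them. Then $\Omega$ contains a $(j+1)$-fan for $bu_0$ with at most $\sigma_{j+1}-d$ vertices.

*Proof.* Let $T$ be the comb without $b$. It is a tree in which every path has length at most $R$. In each case below we construct a set $D\supseteq V(T)$ and show that $\operatorname{val}(z,b;D)\ge(j+1)/2$ for all $z\in D$. The other conditions are checked at the end.

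If $j=0$, let $D=V(T)$. From any $z$ we can reach $b$ through a spoke that does not contain $z$. This path has at least two edges, so Lemma 4 with $h=2$ gives a value of at least $7/8$.

Now let $j\ge1$. There are $15$ items.

*Case 1: some item has type B.* Apply Lemma 9 to an ear containing this item. We obtain a cycle $Z$ through $b$ that contains nine spines. Let $D$ consist of $V(T)$, $B$, $V(P)$, and the nine bridges.

Let $z\in D$. If $z$ lies in a bridge, walk inside that bridge to the first vertex of $Z$. Otherwise, walk inside $T\cup P$ to the first vertex of $Z$; if $z\in B$, it is already on $Z$. This walk meets at most one bridge. So one of the two ways of continuing along $Z$ to $b$ contains the spines of four other bridges. Lemma 4 gives
$$\operatorname{val}(z,b;D)\ge2+(j/2-1)-1/8\ge(j+1)/2.$$

From now on all items have type A. Orient the rim so that at least eight items $cu$ are traversed from $c$ to $u$. For each of them, consider the path that runs from $u$ along the rim to the next foot, and then along that spoke to $b$. It contains a vertex $s$ such that $\{c,s\}$ is $(j,\,j/2-1/8)$-thick. Call the item *direct* if $s=b$.

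*Case 2: at most one of the eight items is direct.* Choose five of them that are not direct and whose next spoke is not the last spoke. For each, take a fresh bridge between $c$ and $s$.

Start with the ear of the first and the last spoke. For each chosen item, replace the part of the rim from $c$ to the next foot by the spine from $c$ to $s$, followed by the path in $T$ from $s$ to that foot. The result is a cycle $Z$ through $b$, of length at most $21R$, that contains five spines.

Let $D$ consist of $V(T)$ and the five bridges. As in Case 1, every $z\in D$ reaches $b$ through two complete spines. Lemma 4 gives a value of at least $1+(j/2-1/8)-1/8\ge(j+1)/2$.

*Case 3: two items $c_1u_1$ and $c_2u_2$, in this order along the rim, are direct.* Let $\Gamma$ be the fan of $c_1u_1$. Walk backwards along the rim from $c_2$ to the first vertex $v$ of $\Gamma$. Such a vertex is reached before $c_1$, because $u_1\in\Gamma$. Call this path $N$; it may be the single vertex $c_2$.

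For $i=1,2$, take a fresh bridge $D_i$ between $c_i$ and $b$. Put
$$Y=\Gamma\cup V(N)\cup\{c_1\}\cup D_1\cup D_2,\qquad D=Y\cup V(T).$$
From each $z\in D$ we construct a path to $b$.

- If $z\in\Gamma$, go inside $\Gamma$ to $u_1$, then to $c_1$, and then along the spine of $D_1$.
- If $z\in V(N)\cup D_2$ and $z\notin\Gamma$, go inside $V(N)\cup D_2$ to $v$, and continue as in the first case.
- If $z\in D_1\cup\{c_1\}$, go inside this set to $c_1$, then through $u_1$ and inside $\Gamma$ to $v$, then along $N$ to $c_2$, and then along the spine of $D_2$.
- If $z\notin Y$, go inside $T$ to the first vertex of $Y$, and continue as above.

Each of these paths has length at most $2\rho_j+7R$. It contains one complete spine and one subpath through $\Gamma$ between $c_1$ and a vertex of $\Gamma$, and it meets $\Gamma$ nowhere else. Apply Lemma 4 to these two subpaths, with the bridge and with $\Gamma$. Since $\Gamma$ is a $j$-fan,
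$$\operatorname{val}(z,b;D)\ge1+\tfrac12\bigl(j/2+j/2-1/8\bigr)-1/8\ge(j+1)/2.$$

In every case $|D|\le9\sigma_j+19d\le\sigma_{j+1}-d$. Every vertex of $D$ is joined to $u_0$ in $G[D]$ by a path of length at most $\rho_j+19R\le\rho_{j+1}$. The set $D$ avoids $S$ by Observation 8 and freshness, so $D\subseteq\Omega$. Finally, all vertices of $D$ are later than $b$ by Lemma 7(b). ∎

We now combine the combs around the different vertices $p$.

**Lemma 12.** Given a certified ranking and a path on $F$ vertices in $G'$, one can find an edge, of some rank $j$, and a $(j+1)$-certificate for it. This takes time $2^{d^{O(1)}}n^{O(1)}$.

*Proof.* Apply Lemma 7. A comb with $136$ spokes has ten distinct apices or $16$ spokes with a common apex. Keep only ten spokes with distinct apices, or only these $16$ spokes.

For the comb at $p$, let $B_p$ be the set of remaining apices and let $b$ be its earliest vertex. Let $u_p$ be the neighbor of $b$ on one of the remaining spokes. Let $E_p$ be the set of vertices $s\in S\setminus\{b\}$ that are joined to $u_p$ by a path of length at most $R$ with no other vertex in $S$.

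There are at most $4^W$ possible pairs $(B_p,E_p)$, so some $K$ combs share a pair $(B,E)$. Among these, choose the comb for which the edge $bu_p$ has the least rank. Call this edge $bu$ and its rank $j$. Each of the $K$ combs is a $t$-comb for some $t\ge j$, so Lemmas 10 and 11 can be used with this $j$.

Suppose that $|B|=10$. For every pair in $B$, Lemma 10 gives a bridge in each of the $K$ sets $\Omega_p$. These sets are disjoint, so the pair is $(j+1,\,(j+1)/2-1)$-thick. The comb containing $u$ also has a path of length at most $R$ from $u$ to another apex, avoiding $b$. Its vertices are later than $b$, by Lemma 7(b) and the choice of $b$. This is a certificate of type B.

Suppose that $B=\{b\}$. Lemma 11 gives a $(j+1)$-fan $D_p\subseteq\Omega_p$ for each of the $K$ edges $bu_p$. We show that the fan of $bu$ and the set $E$ form a certificate of type A.

Let $s\in E$. For each of the $K$ combs, take a $u_p$–$s$ path $Q_p$ as in the definition of $E_p$. Then $D_p\cup(V(Q_p)\setminus\{s\})\subseteq\Omega_p$ is a $(j+1)$-bridge between $b$ and $s$, whose spine is the edge $bu_p$ followed by $Q_p$. To bound its value, let $z$ be the last vertex of $Q_p$ in $D_p$. Go from $b$ through $u_p$ and inside $D_p$ to $z$, and then along $Q_p$ to $s$. Lemma 4 with $h=1$, applied to the part from $b$ to $z$, gives a value of at least $(j+1)/2-1/8$. Hence $\{b,s\}$ is thick as required.

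Finally, consider a path of length at most $R$ that starts in $u$, avoids $b$, and ends in a vertex earlier than $b$. It meets $S$, since otherwise its last vertex would contradict Lemma 7(b). Its first vertex in $S$ belongs to $E$.

All steps use only the sunflower lemma, shortest paths, and the stored certificates. No value has to be computed. ∎

## 7 Approximation with Ratio $O(\log^5d)$

*Description of the algorithm.* Given a point $(x,y)$ satisfying (L1)–(L3), the rounding procedure works as follows.

1. Compute the order from Lemma 2 and delete the vertices with $x_v>r$. Give every edge rank $0$.
2. Compute the sets $X_0,\dots,X_J$ and the graph $G'$ for the current ranking.
3. If a depth-first search forest of $G'$ has depth less than $F$, return $X_0\cup\dots\cup X_J$ together with the vertices deleted in Step 1.
4. Otherwise, the forest contains a path on $F$ vertices. Lemma 12 gives an edge of rank $j$ and a $(j+1)$-certificate for it.
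5. If $j=J$, return the violated inequality from Observation 6. Otherwise, raise the rank of this edge by one, store the certificate, and go to Step 2.

The sets $X_j$ are recomputed from scratch in each iteration, so their costs do not accumulate.

**Lemma 13.** In time $2^{d^{O(1)}}n^{O(1)}$, the procedure returns a local inequality violated by $x$, or a set $X$ such that $w(X)\le O(\log^5d)\,(w\cdot x)$ and $G-X$ has treedepth less than $F$.

*Proof.* The definition of a certificate does not refer to the ranks, so the ranking stays certified. Every iteration but the last raises a rank. Hence there are at most $J|E(G)|+1$ iterations. By Lemma 3, a returned set has weight at most
$$\Bigl(\frac1r+2\beta(J+1)\Bigr)(w\cdot x)=O(\log^5d)\,(w\cdot x).\qquad∎$$

**Theorem 14.** For every $d\ge2$ and every weighted graph $G$, one can find deterministically, in time $2^{d^{O(1)}}n^{O(1)}$, a set $X$ such that $w(X)\le O(\log^5d)\cdot\mathrm{OPT}$ and $G-X$ has treedepth at most $2^{d^{O(1)}}$.

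*Proof.* Increasing $d$ does not increase $\mathrm{OPT}$, so we may assume $d\ge16$.

For an integer $\Lambda\ge0$, run the ellipsoid method [14] on the polytope given by (L1)–(L3), the local inequalities, and $w\cdot x\le\Lambda$. At each query point, first check (L1)–(L3), the bounds on the variables, and the budget. If they hold, run the rounding procedure. If it returns an inequality, pass this to the ellipsoid method. If it returns a set, stop.

A local inequality can be written with $d^{O(1)}$ bits besides the names of its variables. So after $d^{O(1)}n^{O(1)}$ queries, either we have a set of weight $O(\log^5d)\,\Lambda$, or the inequalities found have no common solution. In the latter case $\mathrm{OPT}>\Lambda$.

Binary search finds a value $\Lambda$ for which the method succeeds, and such that $\Lambda=0$ or the method fails for $\Lambda-1$. Then $\Lambda\le\mathrm{OPT}$. ∎

The main result follows.

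**Theorem 15.** Weighted $d$-Path Vertex Cover has a deterministic $O(\log^5d)$-approximation algorithm with running time $f(d)\cdot n^{O(1)}$, for a computable function $f$.

*Proof.* Take $X$ from Theorem 14. By Proposition 1(3), we can find an optimal solution $X'$ of $G-X$. The restriction of a solution of $G$ is a solution of $G-X$, so $w(X')\le\mathrm{OPT}$. Return $X\cup X'$. ∎

**Corollary 16.** The same ratio and running time are achievable for finding a minimum-weight set of edges that meets every $d$-path.

*Proof.* Subdivide every edge by a new vertex that has the weight of this edge. Give the original vertices weights so large that Theorem 14 cannot select them. Deleting the vertices that correspond to an optimal edge solution leaves no path on $2d$ vertices. Theorem 14, applied with $2d$, therefore gives an edge set of weight $O(\log^5d)$ times the optimum whose removal leaves a graph of bounded treedepth. We solve the remaining instance exactly by Proposition 1(3). ∎

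## 8 Conclusion

We showed that Weighted $d$-PVC, and its edge version, can be approximated within a factor polylogarithmic in $d$. The proof of Theorem 15 also applies to weighted deletion to any hereditary class that is definable in monadic second-order logic and whose graphs have no $d$-path.

Our ratio does not match the $O(\log d)$ bound known for deleting vertices of unit weight. We pay one logarithm for the number of ranks, one for each decomposition, and three for the small radius $r$. It is open whether weights can be handled with no loss at all. The function $f$ in the running time is also very large, and we did not try to reduce it.

Finally, it would be interesting to know whether weighted deletion to treewidth $\eta$ has a ratio polylogarithmic in $\eta$. Our bound on the number of ranks relies on the absence of long paths, so this would need a different argument.
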